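\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage{tcolorbox,enumitem,parskip}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmin}{p_{\min}}
\newcommand{\Serve}{\textsc{Serve}}
\newcommand{\Relax}{\textsc{Relax}}
\newcommand{\Improve}{\textsc{Improve}}

\title{Online Allocation with Priorities and Quotas:\\ Optimal Losses and Tradeoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In online priority-respecting allocation, $T$ agents with i.i.d.\ types arrive in sequence. Each must be rejected at once or given a unit from one of $m$ categories, and each category has its own quota, eligibility list and priority order. For $n$ types, each of probability at least $\pmin$, Banerjee, Eichhorn and Kempe bounded the expected sum of efficiency loss and priority violations by $n^5(m+1)^4/\pmin^4$, and asked for the optimal dependence on these parameters. We determine it.\\[-6pt]

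\noindent 1. Optimal loss: We give an efficient policy with expected loss $O(\min\{n,m\}/\pmin)$, and prove a matching lower bound.\\[-6pt]

\noindent 2. Optimal tradeoffs at every horizon: If each violation costs $\lambda\ge1$, the minimax loss is of order $\min\{T,\sqrt{DT},D/\pmin\}$, where $D=\min\{n,m\}(1+\ln\lambda)$. This holds with absolute constants for all $n\ge3$, $m\ge1$ and $T\ge2$.\\[-6pt]

\noindent We also extend their weighted-matching characterization of offline valid allocations to fractional allocations, and show that the set of valid allocations is connected.
\end{abstract}

\section{Introduction}\label{sec:intro}

Vaccines, school seats and public housing are often distributed through \emph{reserve systems}. The supply is divided among categories, and each category has its own rules about who may receive a unit and who should come first~\citep{pathak}. When all applicants are known in advance, these rules cost nothing in efficiency: some allocation of maximum size respects every priority~\citep{aziz,bek}. The situation changes when applicants arrive over time. A unit given away today may be owed to a higher-priority applicant tomorrow, while a unit held back may never be used.

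\citet{bek} introduced the following model of this conflict; \cref{sec:model} has the details.

\begin{tcolorbox}
\textbf{Online Priority-Respecting Allocation}
\begin{itemize}[nosep,leftmargin=*]
\item[---] Each of $m$ categories has a quota and ranks the types that are eligible for it.
\item[---] $T$ agents arrive, with types drawn i.i.d.\ from a known distribution on $n$ types.
\item[---] Each agent is irrevocably allocated or rejected on arrival.
\item[---] $\Delta_e$ counts the allocations lost relative to hindsight. \hfill(\emph{efficiency loss})
\item[---] $\Delta_p$ counts the rejected agents whom some category passed over. \hfill(\emph{priority loss})
\end{itemize}
\end{tcolorbox}

They showed that requiring $\Delta_p=0$ can force $\Delta_e=\Omega(T)$. On the other hand, their main online result~\citep[Theorem 5]{bek} is a policy with
\begin{equation}\label{eq:old}
\Ex[\Delta_e+\Delta_p]\le \frac{n^5(m+1)^4}{\pmin^4},
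\end{equation}
where $\pmin$ is the smallest type probability. They left open the optimal dependence on $n$, $m$ and $\pmin$. As evidence for lower bounds, they pointed to the $\Omega(1/\pmin)$ regret of the multi-secretary problem~\citep{arlotto} and to disjoint copies of an instance. Taking $k$ copies also divides $\pmin$ by $k$, so this does not rule out a bound of $O(1/\pmin)$.

\subsection{Our Contributions}

We resolve this question. Our main result (\cref{thm:main}) can be summarized as follows.

\begin{quote}
\emph{The best horizon-independent bound on $\Ex[\Delta_e+\Delta_p]$ is $\min\{n,m\}/\pmin$, up to an absolute constant.}
\end{quote}

For example, with $n$ equally likely types and $n$ categories, \eqref{eq:old} is of order $n^{13}$ and our bound is of order $n^2$. With a fixed number of categories, the number of types does not appear at all. No nondegeneracy assumption is needed. The theorem also gives the optimal loss for every horizon and every price $\lambda\ge 1$ on violations. In particular, the expected number of violations can be made to decay exponentially in the efficiency given up, and no faster (\cref{cor:tradeoff}).

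The proof has three parts.
\begin{enumerate}[leftmargin=*]
\item \textbf{Allocating against a pessimistic forecast}: In \cref{sec:ledger}, we study a deterministic problem in which demand is overestimated and supply is underestimated, and an adversary corrects the estimates over time. We give an algorithm that never violates a priority. Its decisions are exactly optimal as long as the \emph{total} correction still to come is smaller than the outstanding demand of the type being served.
\item \textbf{Two reductions from random arrivals}: In \cref{sec:policies}, we absorb the randomness with one safety margin per type, or with one per category. Each margin costs $O(1/\pmin)$.
\item \textbf{A matching lower bound}: In \cref{sec:lower}, we let many categories share a single rare type. Each category then loses $\Omega(1/\pmin)$, although the rare type has probability only $\pmin$ in total.
\end{enumerate}

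Independently, Appendix~\ref{sec:offline} extends the offline characterization of \citep{bek} from integral to fractional allocations, using polynomially bounded weights. It also answers their question of whether the valid allocations form a connected set.

\subsection{Related Work}

The reserve model is due to \citet{pathak}. \citet{delacretaz} studies fractional allocations, and \citet{aziz} give a priority-respecting rule of maximum size. The closest work to ours is \citep{bek}, from which we take the online model and both loss measures. We know of no earlier improvement of \eqref{eq:old}.

Horizon-independent regret is known for the multi-secretary problem~\citep{arlotto} and for broad classes of packing and matching problems~\citep{vera,freund,lizhang}. As noted in \citep{bek}, such results do not directly cover $\Delta_p$, because one allocation can create $\Omega(T)$ violations. Our telescoping argument in \cref{sec:ledger} is in the spirit of the compensated coupling of \citet{vera}. Our lower bound develops a three-type example of Kleinberg, presented by \citet[Lemma 1]{arlotto}, in which a rare type sits at the acceptance threshold.

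Pessimistic demand estimates are used by \citet{sinclair} to trade envy against waste for divisible goods. \citet{onyeze} find an exponential tradeoff between the two in a model with replenishment. In both papers, envy measures differences in utility between agents, whereas $\Delta_p$ counts violated priorities.

\section{Model}\label{sec:model}

\textbf{Types, Categories and Arrivals}:
Let $\Theta$ be a finite set of types and $\C$ a finite set of categories. Category $c$ has an integer quota $q_c\ge0$, an eligible set $\E_c\subseteq\Theta$, and a total preorder $\succeq_c$ on $\E_c$ with strict part $\succ_c$. A pair $(\theta,c)$ is \emph{eligible} if $\theta\in\E_c$. In round $t=1,\dots,T$, an agent arrives whose type $\theta[t]$ is drawn independently from $\p=(p_\theta)$. We write $\pmin=\min_\theta p_\theta>0$. A \emph{policy} knows the instance, including $\p$ and $T$, and may randomize. It either rejects the agent or allocates a unit from an eligible category that has one left.

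\textbf{Losses}:
The efficiency loss $\Delta_e$ is the largest number of the $T$ agents that could be allocated subject to quotas and eligibility, minus the number the policy allocates. The priority loss $\Delta_p$ is the number of rejected agents $t$ for which some category $c$ allocates, at any time, to an agent $t'$ with $\theta[t]\succ_c\theta[t']$.

\begin{theorem}\label{thm:main}
Let $n,m,T$ be positive integers, let $p>0$ and $\lambda\ge1$, and put
\[
D=\min\{n,m\}\,(1+\ln\lambda),\qquad \mathcal L=\min\bigl\{T,\ \sqrt{DT},\ D/p\bigr\}.
\]
Consider the instances with horizon $T$, at most $n$ types, at most $m$ categories, and $\pmin\ge p$.
\begin{enumerate}[label=(\alph*),nosep]
\item Each such instance has a policy with $\Ex[\Delta_e+\lambda\Delta_p]\le400\,\mathcal L$. The policy performs $O(n)$ maximum-flow computations per round.
\item If $n\ge3$, $T\ge2$ and $p\le1/n$, then on some such instance every policy has $\Ex[\Delta_e+\lambda\Delta_p]\ge c_0\mathcal L$, where $c_0>0$ is an absolute constant.
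\end{enumerate}
\end{theorem}

The condition $p\le 1/n$ only says that $n$ types can all have probability at least $p$.

\textbf{Flows and Covers}:
We write $|v|$ for the sum of the entries of a nonnegative vector or matrix, $v(A)=\sum_{i\in A}v_i$, and $x_+=\max\{x,0\}$. Given demands $u\in\mathbb R_+^\Theta$ and capacities $r\in\mathbb R_+^\C$, a \emph{flow} is a nonnegative matrix $z$, supported on eligible pairs, whose rows satisfy $|z_\theta|\le u_\theta$ and whose column sums are at most $r_c$. Let $V(u,r)$ be the maximum of $|z|$. A \emph{cover} is a pair $A\subseteq\Theta$, $B\subseteq\C$ such that every eligible $(\theta,c)$ has $\theta\in A$ or $c\in B$. Its \emph{cost} is $u(A)+r(B)$.

We use the following standard facts, which also hold with any subset of the eligible pairs.
\begin{itemize}[nosep,leftmargin=*]
\item[---] $V(u,r)$ is the minimum cost of a cover. Hence $V$ is nondecreasing and $1$-Lipschitz in each coordinate.
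\item[---] If $z$ is a maximum flow and $(A,B)$ a minimum cover, then $|z_\theta|=u_\theta$ for all $\theta\in A$.
\item[---] Any flow can be \emph{augmented} to a maximum flow without lowering any row or column sum. Augmentation preserves integrality when $u$ and $r$ are integral.
\end{itemize}

Let $u^{-\theta}$ be $u$ with coordinate $\theta$ set to zero, and define
\[
\psi_\theta(u,r)=u_\theta+V(u^{-\theta},r)-V(u,r)\ \ge\ 0 .
\]
In each coordinate, $\psi_\theta$ is a difference of two nondecreasing $1$-Lipschitz functions, so it is $1$-Lipschitz. If $\theta\in A$ for some minimum cover $(A,B)$, then $\psi_\theta(u,r)=0$, since that cover costs $V(u,r)-u_\theta$ at $(u^{-\theta},r)$.

\section{Allocating Against a Pessimistic Forecast}\label{sec:ledger}

This section is deterministic. We design a procedure, the \emph{ledger}, that makes irrevocable decisions while its estimates of demand and supply are still being corrected. All corrections go in the same direction.

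\begin{definition}[\bf Relaxation]
A \emph{relaxation} of $(u,r)$ is a pair $(\tilde u,\tilde r)$ with $0\le\tilde u\le u$ and $\tilde r\ge r$. Its \emph{size} is $|u-\tilde u|+|\tilde r-r|$.
\end{definition}

\subsection{The Ledger}

The ledger stores the outstanding demand $u$, the uncommitted capacity $r$, and a tentative flow $z$ for $(u,r)$. The \emph{shortfall} of $\theta$ is $\sigma_\theta=u_\theta-|z_\theta|$. A type is \emph{short} if its shortfall is positive or some of its mass has already been rejected. An eligible pair $(\theta,c)$ is \emph{open} if no short type $\theta'$ has $\theta'\succ_c\theta$.

Given an initial $(u,r)$, the ledger sets $z=0$ and runs \Improve. It then accepts any sequence of calls to \Relax\ and \Serve.

\begin{tcolorbox}
\Improve: While $z$ is not a maximum flow on the currently open pairs, augment it to one, and then recompute which pairs are open.

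\medskip
\Relax$(\tilde u,\tilde r)$: Replace $(u,r)$ by its relaxation $(\tilde u,\tilde r)$. In each row with $|z_\theta|>u_\theta$, lower entries until $|z_\theta|=u_\theta$. Run \Improve.

\medskip
\Serve$(\theta,\mu)$, where $0<\mu\le u_\theta$:
\begin{enumerate}[nosep,leftmargin=*]
\item Take a copy of $z$, set its row $\theta$ to zero, and augment it to a maximum flow $z'$ for $(u^{-\theta},r)$ on \emph{all} eligible pairs. Put $w_c=\min\{z_{\theta,c},\ r_c-\sum_{\theta'}z'_{\theta',c}\}$.
\item Choose $y\in\mathbb R_+^\C$ with $y\le z_\theta$ and $|y|=\min\{\mu,|z_\theta|\}$, such that $y\le w$ if $\mu\le|w|$, and $y\ge w$ otherwise.
\item \emph{Commit} mass $y_c$ of type $\theta$ to each category $c$, and \emph{reject} mass $\mu-|y|$. Subtract $\mu$ from $u_\theta$, and subtract $y$ from both $z_\theta$ and $r$.
\end{enumerate}
\end{tcolorbox}

The vector $w$ is a part of $\theta$'s tentative allocation that the other types do not need, and \Serve\ spends it first. When all inputs are integers, we make all choices integral.

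Consider a finite sequence of calls that ends with $u=0$. Let $N_\theta$ be the total mass of type $\theta$ passed to \Serve, and let $Q$ be the initial capacity plus all increases made by \Relax. For the $i$-th call to \Serve, let $y^i$ be the committed vector and $K_i$ the total size of all later relaxations. This call is \emph{risky} if $K_i$ is at least the outstanding demand of its type immediately after the call. Let $K^*$ be the largest $K_i$ over risky calls, or $0$ if there are none.

\begin{theorem}\label{thm:ledger}
For every such sequence of calls:
\begin{enumerate}[label=(\alph*),nosep]
\item If positive mass of $\theta$ is committed to $c$, then no mass of any type $\theta'\succ_c\theta$ is ever rejected.
\item $V(N,Q)-\sum_i|y^i|\le K^*$.
\end{enumerate}
\end{theorem}

\subsection{Why Early Decisions Are Exactly Optimal}

We need two lemmas. The first says that unneeded capacity remains unneeded after a relaxation. It is an instance of the complements-and-substitutes property of assignment problems due to \citet{shapley}; we include a proof.

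\begin{lemma}\label{lem:spare}
Suppose $0\le y\le r$ and $V(u,r-y)=V(u,r)$. Then $V(\tilde u,\tilde r-y)=V(\tilde u,\tilde r)$ for every relaxation $(\tilde u,\tilde r)$ of $(u,r)$.
\end{lemma}

\begin{proof}
Let $(A,B)$ be a minimum cover for $(u,r)$. The hypothesis implies that $y(B)=0$ and that $(A,B)$ is also minimum for $(u,r-y)$. Let $(A',B')$ be a minimum cover for $(\tilde u,\tilde r-y)$. Both $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$ are covers. Comparing the first with $(A,B)$ gives the middle inequality in
\[
\tilde u(A\setminus A')\le u(A\setminus A')\le(r-y)(B'\setminus B)\le(\tilde r-y)(B'\setminus B).
\]
Hence $(A\cup A',B\cap B')$ is also minimum for $(\tilde u,\tilde r-y)$. As $y(B\cap B')=0$, it has the same cost at $(\tilde u,\tilde r)$. Thus $V(\tilde u,\tilde r)\le V(\tilde u,\tilde r-y)$, and monotonicity gives equality.
\end{proof}

The second lemma says that one decision of \Serve\ is optimal for all small relaxations simultaneously. We write $e_\theta$ for the unit vector of type $\theta$.

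\begin{lemma}\label{lem:step}
Suppose that $z$ is a maximum flow for $(u,r)$ on all eligible pairs, and that \Serve$(\theta,\mu)$ commits $y$. Let $(u',r')=(u-\mu e_\theta,r-y)$. Then the updated $z$ is a maximum flow for $(u',r')$. Moreover, every relaxation $(\tilde u,\tilde r)$ of $(u',r')$ of size less than $u'_\theta$ satisfies
\begin{equation}\label{eq:step}
V(\tilde u+\mu e_\theta,\ \tilde r+y)\le |y|+V(\tilde u,\tilde r).
\end{equation}
\end{lemma}

\begin{proof}
Adding $y$ to row $\theta$ turns a flow for $(u',r')$ into a flow for $(u,r)$. So $V(u',r')\le V(u,r)-|y|$, which proves the first claim. Next, we show that
\begin{equation}\label{eq:w}
V(u^{-\theta},r-w)=V(u^{-\theta},r)\ge V(u,r)-|w|.
\end{equation}
The equality holds because $z'$ fits within the capacities $r-w$. For the inequality, let $h_c\ge0$ be the increase of column sum $c$ during the augmentation that produces $z'$. Then $w_c\ge z_{\theta,c}-h_c$ and $|h|=|z'|-|z|+|z_\theta|$. Summing over $c$ gives $|w|\ge|z|-|z'|$, as required.

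Now let $(A,B)$ be a minimum cover for $(\tilde u,\tilde r)$. If $\theta\notin A$, its cost at $(\tilde u+\mu e_\theta,\tilde r+y)$ is $V(\tilde u,\tilde r)+y(B)$, which proves \eqref{eq:step}. So assume $\theta\in A$, and hence $\psi_\theta(\tilde u,\tilde r)=0$.

We claim that $\mu\le|w|$. Otherwise $y\ge w$, and \eqref{eq:w} gives
\[
V(u^{-\theta},r')\ge V(u^{-\theta},r-w)-(|y|-|w|)\ge V(u,r)-|y|\ge V(u',r').
\]
This says that $\psi_\theta(u',r')\ge u'_\theta$. The relaxation has size less than $u'_\theta$, so $\psi_\theta(\tilde u,\tilde r)>0$, a contradiction.

Therefore $y\le w$ and $|y|=\mu$. By \eqref{eq:w}, $V(u^{-\theta},r-y)=V(u^{-\theta},r)$. Since $(\tilde u^{-\theta},\tilde r+y)$ is a relaxation of $(u^{-\theta},r)$, \cref{lem:spare} yields
\[
V(\tilde u+\mu e_\theta,\tilde r+y)\le\mu+\tilde u_\theta+V(\tilde u^{-\theta},\tilde r+y)
=\mu+\tilde u_\theta+V(\tilde u^{-\theta},\tilde r)=|y|+V(\tilde u,\tilde r).\qedhere
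\]
\end{proof}

\begin{proof}[Proof of \cref{thm:ledger}]
(a) No operation increases a shortfall. Mass of $\theta$ is rejected only if $\mu>|z_\theta|$, in which case $\theta$ is already short. So the set of short types only shrinks and the set of open pairs only grows. In particular, $z$ is always supported on open pairs, and \Improve\ stops after at most $|\Theta|+1$ augmentations. When $\theta$ is committed to $c$, the pair $(\theta,c)$ is open. No type $\theta'\succ_c\theta$ is short at that time or later, so none is ever rejected.

(b) We may assume that \Serve\ is called at least once. Its last call is risky, because all demand left after it is cancelled. Let $i^*$ be the first risky call.

We show by induction that, between calls and until call $i^*$ begins, $z$ is a maximum flow on all eligible pairs. \Serve\ preserves this property by \cref{lem:step}. It remains to consider the moment just after the initialization or a call to \Relax.

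We first check that every short type has positive shortfall at such a moment. A relaxation of size $k$, applied when $z$ is maximum, lowers the total shortfall by at most $k$, because
\[
|\tilde u|-V(\tilde u,\tilde r)\ge|u|-V(u,r)-k .
\]
No shortfall increases, so each falls by at most $k$. Suppose that mass of $\theta$ has been rejected, most recently in call $i<i^*$. Immediately after that call, $z_\theta=0$ and so $\sigma_\theta=u_\theta>K_i$. Since then, calls to \Serve\ have not changed $\sigma_\theta$, and relaxations have lowered it by at most $K_i$. Thus $\sigma_\theta>0$.

Now \Improve\ has just ended, so the open pairs have a minimum cover $(A,B)$ of cost $|z|$. By the previous paragraph, $A$ contains no short type. If an eligible pair $(\theta,c)$ is not open, let $\theta'$ be a short type of highest priority in $\E_c$. The pair $(\theta',c)$ is open and $\theta'\notin A$, so $c\in B$. Hence $(A,B)$ covers all eligible pairs, and the induction is complete.

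Finally, let $\tilde u^i$ be the vector of masses passed to \Serve\ after call $i$, and let $\tilde r^i=Q-\sum_{j\le i}y^j$. Then $(\tilde u^0,\tilde r^0)=(N,Q)$. For $i\ge1$, the pair $(\tilde u^i,\tilde r^i)$ is a relaxation of size $K_i$ of the state immediately after call $i$. Applying \eqref{eq:step} to each $i<i^*$ gives
\[
V(N,Q)\le\sum_{i<i^*}|y^i|+V(\tilde u^{i^*-1},\tilde r^{i^*-1}).
\]
Let $z$ be the tentative flow just before call $i^*$, and split $K_{i^*}$ into cancelled demand $K^-$ and added capacity $K^+$. Since $z$ is maximum, the last term above is at most $|z|+K^+$. The sum of committed and tentative mass is unchanged by \Serve, and \Relax\ lowers it by at most the demand cancelled. No tentative mass remains at the end, so $\sum_{i\ge i^*}|y^i|\ge|z|-K^-$. Together, these bounds give $V(N,Q)-\sum_i|y^i|\le K_{i^*}\le K^*$.
\end{proof}

\section{Optimal Policies for Random Arrivals}\label{sec:policies}

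We now turn the ledger into two online policies. In this section, $n=|\Theta|$ and $m=|\C|$. Both policies use a relative margin $\eps\in(0,1]$ and an additive margin $\beta\ge0$. With $s$ rounds left, the remaining relaxations will have total size about $\eps s$, while each type has outstanding demand about $\pmin s$ or more. If $\eps$ is a small multiple of $\pmin$, calls are therefore risky only near the end, when little remains to be corrected.

We use the following standard maximal inequality.

\begin{lemma}\label{lem:max}
Let $X_1,X_2,\dots$ be $\{0,1\}$-valued and adapted to a filtration, and let $\ell_t$ be the conditional mean of $X_t$ given the past. Let $\eps\in(0,1]$, and let $M$ be the largest partial sum, including the empty one, of either $X_t-(1+\eps)\ell_t$ or $(1-\eps)\ell_t-X_t$. Then for all $x\ge0$,
\[
\Prb[M\ge x]\le e^{-\eps x}\qquad\text{and}\qquad\Ex(M-x)_+\le e^{-\eps x}/\eps .
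\]
\end{lemma}

\begin{proof}
The conditional mean of $e^{\pm\eps X_t}$ is $1+\ell_t(e^{\pm\eps}-1)\le\exp(\ell_t(\pm\eps+\eps^2))$. So if $S_t$ denotes the partial sums, $e^{\eps S_t}$ is a nonnegative supermartingale. Ville's inequality gives the tail bound, and integration gives the second bound.
\end{proof}

\subsection{Few Types: Overestimating Demand}

Let $f_\theta(s)=\lfloor(1+\eps)p_\theta s+\beta\rfloor+1$ be our forecast for type $\theta$ when $s$ rounds remain.

\begin{tcolorbox}
\textbf{Policy 1.} Start the ledger at $(f(T),q)$. In round $t$:
\begin{enumerate}[nosep,leftmargin=*]
\item If $u_{\theta[t]}\ge1$, call \Serve$(\theta[t],1)$ and follow its (integral) decision. Otherwise reject the agent, who is called an \emph{overflow}.
\item Call \Relax$(\min\{u,f(T-t)\},r)$, with the minimum taken coordinatewise.
\end{enumerate}
After round $T$, call \Relax$(0,r)$.
\end{tcolorbox}

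\begin{proposition}\label{prop:types}
Policy 1 satisfies
\[
\Ex\Delta_p\le\frac n\eps e^{-\eps\beta},\qquad
\Ex\Delta_e\le\frac{10n}{\eps}+2n\beta+\eps T\cdot\mathbf 1[\eps>\pmin/4].
\]
\end{proposition}

\begin{proof}
Let $\Gamma$ be the number of overflows. The ledger sees all other agents, so \cref{thm:ledger} and the Lipschitz property of $V$ give $\Delta_p\le\Gamma$ and $\Delta_e\le K^*+\Gamma$.

Let $N_\theta(s)$ count the agents of type $\theta$ in the last $s$ rounds. Take the smallest $s$ such that $u_\theta=f_\theta(s)$ when $s$ rounds remain; $s=T$ has this property. No agent of type $\theta$ overflows before that time, since $u_\theta$ never increases and $f_\theta(s)\ge1$. Afterwards, no demand of type $\theta$ is cancelled until the final call. So type $\theta$ has exactly $(N_\theta(s)-f_\theta(s))_+$ overflows. Applying \cref{lem:max} to the arrivals in reverse order gives $\Ex\Gamma\le ne^{-\eps\beta}/\eps$.

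Consider call $i$ to \Serve, of type $\theta$, made in a round that is followed by $s$ more rounds. Immediately afterwards, $|u|\le|f(s+1)|-1\le(1+\eps)s+n(\beta+2)$. At least $s-\Gamma$ of this demand is served later, so
\begin{equation}\label{eq:K1}
K_i\le\eps s+n(\beta+2)+\Gamma .
\end{equation}
If $\eps>\pmin/4$, the claim follows from $s\le T$.

Otherwise, let $M=\sum_{\theta'}\max_{0\le s'\le T}(p_{\theta'} s'/2-N_{\theta'}(s'))$. \Cref{lem:max} with parameter $1/2$ gives $\Ex M\le2n$. If call $i$ is risky, then
\[
K_i\ge u_\theta\ge N_\theta(s)-\Gamma\ge2\eps s-M-\Gamma .
\]
Eliminating $\eps s$ from \eqref{eq:K1} gives $K^*\le M+3\Gamma+2n(\beta+2)$. Hence $\Ex\Delta_e\le6n+4n/\eps+2n\beta$.
\end{proof}

\subsection{Few Categories: Withholding Supply}

When there are many types, we cannot afford a margin for each. We instead give the ledger the \emph{expected} arrivals, round its decisions at random, and release capacity to it gradually.

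Let $h=\lceil m/\eps^2\rceil$, so that $m/\eps\le\eps h\le2m/\eps$. For $1\le j\le\lceil T/h\rceil$, \emph{block $j$} consists of the rounds $t\ge 1$ with $T-jh<t\le T-(j-1)h$. Thus block $1$ comes last. Let $\hat q_c$ be $q_c$ minus the number of agents sent to $c$ so far; it may become negative.

\begin{tcolorbox}
\textbf{Policy 2.} Start the ledger at $(T\p,0)$. At the start of block $j$, call \Relax\ to set
\[
r_c\gets\max\Bigl\{r_c,\ \frac{\hat q_c-\beta-j/\eps}{1+\eps}\Bigr\}\qquad\text{for all }c\in\C .
\]
In each round:
\begin{enumerate}[nosep,leftmargin=*]
\item Before seeing the arrival, call \Serve$(\theta,p_\theta)$ for every type $\theta$, obtaining vectors $y^\theta$.
\item If the arrival has type $\theta$, \emph{send} it to category $c$ with probability $y^\theta_c/p_\theta$. With the remaining probability, reject it.
\item An agent sent to $c$ is allocated if $c$ has a unit left. Otherwise it is rejected as an \emph{overflow}.
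\end{enumerate}
\end{tcolorbox}

\begin{proposition}\label{prop:cats}
Policy 2 satisfies
\[
\Ex\Delta_p\le\frac m\eps e^{-\eps\beta},\qquad
\Ex\Delta_e\le\frac{48m}{\eps}+m\beta+8\eps T\cdot\mathbf 1[\eps>\pmin/8].
\]
\end{proposition}

\begin{proof}
Let $X_c[t]$ indicate that agent $t$ is sent to $c$. Its conditional mean $\ell_c[t]=\sum_\theta y_c^\theta$ is the mass committed to $c$ in round $t$, and $\sum_c\ell_c[t]\le1$. We track the withheld stock $W_c=\hat q_c-(1+\eps)r_c$. Round $t$ adds $(1+\eps)\ell_c[t]-X_c[t]$ to $W_c$. The start of block $j$ replaces $W_c$ by $\min\{W_c,\beta+j/\eps\}$, and raises $r_c$ by at most the amount removed from $W_c$.

\emph{Priority loss.} Let $\Gamma$ be the number of overflows. By \cref{thm:ledger}(a), $\Delta_p\le\Gamma$. If $r_c$ is never raised, no agent is sent to $c$. Otherwise, suppose it is last raised at block $j$, which sets $W_c=\beta+j/\eps$. The number of overflows at $c$ is the final value of $(-\hat q_c)_+$. This is at most the final value of $(-W_c)_+$, which is
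\[
\Bigl(\sum_{t\text{ in blocks }j,\dots,1}\bigl(X_c[t]-(1+\eps)\ell_c[t]\bigr)-\beta-j/\eps\Bigr)_+ .
\]
Summing over all $j$ and $c$ and applying \cref{lem:max} gives $\Ex\Gamma\le m\sum_{j\ge1}e^{-\eps\beta-j}/\eps\le me^{-\eps\beta}/\eps$.

\emph{Remaining relaxations.} Let $M_{c,j}$ be the largest partial sum of $(1-\eps)\ell_c[t]-X_c[t]$ starting from the first round of block $j$. Put $Z_c=\sum_j(M_{c,j}-j/\eps)_+$ and $Z=\sum_cZ_c$. By \cref{lem:max}, $\Ex Z\le m/\eps$. From the start of block $j$ to any later time, the rounds add a net amount to $W_c$ of at most
\[
G_{c,j}=2\eps\sum_{t\text{ in blocks }j,\dots,1}\ell_c[t]+j/\eps+Z_c .
\]
These blocks contain at most $jh$ rounds, so
\begin{equation}\label{eq:G}
\sum_c(G_{c,j}+j/\eps)\le4\eps jh+Z .
\end{equation}
Just after the relaxation that starts block $j$, we have $W_c\le\beta+j/\eps$. Just after any later raise of $r_c$, we have $W_c\ge\beta$. So the later raises of $r_c$ total at most $G_{c,j}+j/\eps$, and every call $i$ in block $j$ has $K_i\le4\eps jh+Z$.

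If call $i$ is risky, then also $K_i\ge\pmin(j-1)h$. When $\eps\le\pmin/8$, this gives $4\eps(j-1)h\le K_i/2$. In any case, $(j-1)h\le T$. Therefore
\begin{equation}\label{eq:K2}
K^*\le8\eps h+2Z+4\eps T\cdot\mathbf 1[\eps>\pmin/8].
\end{equation}

\emph{Efficiency loss.} From now on, $r$, $\hat q$ and $W$ denote final values. We have $W_c\le\beta+1/\eps+G_{c,1}$, and the right side is nonnegative. So \eqref{eq:G} implies
\begin{equation}\label{eq:left}
\hat q(B)\le2r(B)+m\beta+4\eps h+Z\qquad\text{for all }B\subseteq\C .
\end{equation}
For $B\subseteq\C$, let $A_B$ be the set of types eligible for some category outside $B$. Then $(A_B,B)$ is a cover, and every cover $(A,B)$ has $A\supseteq A_B$. Let $H_B$ count the agents with type in $A_B$ who are not sent to a category outside $B$. With $L_c=\sum_t\ell_c[t]$, the conditional probabilities of the events counted by $H_B$ sum to
\[
\bar H_B=T\p(A_B)-L(\C\setminus B).
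\]
Put $Y=\max_B(H_B-2\bar H_B)_+$. \Cref{lem:max} with parameter $1$ and a union bound give $\Prb[Y\ge x]\le2^me^{-x}$. Hence $\Ex Y\le m\ln2+1\le2m$.

The ledger's total demand is $T\p$ and its total capacity is $L+r$. Choose $B$ so that $(A_B,B)$ is a minimum cover for this pair. \Cref{thm:ledger}(b) then reads $\bar H_B+r(B)\le K^*$.

We apply the same cover to the actual arrivals. If $S$ agents have types in $A_B$, the hindsight optimum is at most $S+q(B)$. The policy sends $S-H_B$ agents to categories outside $B$ and $q(B)-\hat q(B)$ agents to categories in $B$. All but $\Gamma$ of them are allocated. Using \eqref{eq:left},
\[
\Delta_e\le H_B+\hat q(B)+\Gamma\le2K^*+Y+m\beta+4\eps h+Z+\Gamma .
\]
The claim follows from \eqref{eq:K2}, because $20\eps h+\Ex[5Z+Y+\Gamma]\le48m/\eps$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}(a)]
The bound is monotone in $n$ and $m$, so we may take these to be the actual numbers of types and categories. Use Policy 1 if $n\le m$ and Policy 2 otherwise, with $\beta=(\ln\lambda)/\eps$. Then
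\[
\Ex[\Delta_e+\lambda\Delta_p]\le49D/\eps+8\eps T\cdot\mathbf 1[\eps>\pmin/8].
\]
Taking $\eps=\pmin/8$ gives at most $392D/p$. If $D\le T$, taking $\eps=\sqrt{D/T}$ gives at most $57\sqrt{DT}$. Rejecting everyone gives at most $T$, which also covers the case $D>T$. Each round makes at most $n$ calls to \Serve\ and $O(1)$ calls to \Improve, so it needs $O(n)$ maximum flows.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

All our lower bounds use one family of instances. For an integer $k\ge1$ and $0<\pi\le1/3$, the instance $\mathcal I(k,\pi)$ has $k$ categories with a common quota $q$, and $k+2$ types:
\begin{itemize}[nosep,leftmargin=*]
\item[---] For $1\le i\le k$, type $a_i$ has probability $1/(3k)$ and is eligible only for category $i$.
\item[---] Type $b$ has probability $\pi$ and is eligible for every category, with $a_i\succ_ib$.
\item[---] Type $o$ has probability $2/3-\pi$ and is eligible nowhere.
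\end{itemize}
A category must accept some agent of type $b$ early, or else waste units. Once it has done so, every $a_i$ that it rejects is a violation. Near the end of the horizon, too few agents of type $b$ remain to offset the fluctuations in all $k$ categories.

We use a reverse Chernoff bound of \citet{klein}. If $X$ is binomial with success probability at most $1/2$ and mean $\nu$, and $\eta\in(0,1/2]$ satisfies $\eta^2\nu\ge3$, then
\begin{equation}\label{eq:KY}
\Prb[X\ge(1+\eta)\nu]\ge e^{-9\eta^2\nu}.
\end{equation}
Fix $\kappa=e^{-27}$ and $\gamma=\kappa/32$.

\begin{proposition}\label{prop:lower}
Suppose $3\le\ell\le3+\frac19\ln\lambda$, $\pi\le\gamma/4$ and $T\ge k\ell/(\gamma\pi)^2$. For a suitable $q$, every policy on $\mathcal I(k,\pi)$ has $\Ex[\Delta_e+\lambda\Delta_p]\ge\gamma^2k\ell/\pi$.
\end{proposition}

\begin{proof}
Set
\[
\Phi=\frac{k\ell}{\pi},\quad s=\Bigl\lceil\frac{\gamma^2k\ell}{\pi^2}\Bigr\rceil,\quad
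\nu=\frac{s}{3k},\quad g=\frac{\sqrt{\ell\nu}}2,\quad\tau=\frac{T}{3k},\quad q=\lceil\tau+\sqrt\tau+g\rceil .
\]
The hypotheses imply that $s\le T$, $\pi s\le2\gamma^2\Phi$, $\nu\ge4\ell$, and $\gamma\Phi/4\le kg\le\gamma\Phi$.

Call the last $s$ rounds \emph{late} and the others \emph{early}. Let $N_i=N_i'+N_i''$ count the agents of type $a_i$, split into early and late arrivals. Define $N_b$ and $N_b''$ likewise. Let $x_i$ be the number of early agents of type $b$ allocated by category $i$, and put $\rho_i=q-N_i'-x_i$.

The hindsight optimum is $kq-F_+$, where $F=\sum_i(q-N_i)_+-N_b$. The policy allocates at most $\sum_i\min\{q,N_i+x_i\}+N_b''$ agents. At least $N_i+x_i-q$ agents of type $a_i$ are rejected, and all of them are violations if $x_i>0$. Therefore
\begin{equation}\label{eq:lb}
\Delta_e+\lambda\Delta_p\ge\sum_iJ_i-N_b''-F_+,\qquad
J_i=(\rho_i-N_i'')_++\lambda\mathbf 1[x_i>0](N_i''-\rho_i)_+ .
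\end{equation}

The count $N_i'$ has mean $\tau-\nu$ and variance at most $\tau$. By Cantelli's inequality, $q-N_i'\ge\nu+g$ with probability at least $1/2$. Condition on an early history, including the policy's decisions, for which this holds. The count $N_i''$ is independent of that history and has mean $\nu$. If $\rho_i\ge\nu+g$, then $J_i$ has conditional mean at least $g$. Otherwise $x_i>0$, and \eqref{eq:KY} with $\eta=\sqrt{\ell/\nu}$ shows that the conditional mean of $J_i$ is at least
\[
\lambda g\,\Prb[N_i''\ge\nu+2g]\ge\lambda ge^{-9\ell}\ge\kappa g .
\]
It follows that $\sum_i\Ex J_i\ge\kappa kg/2\ge4\gamma^2\Phi$.

It remains to bound $\Ex F_+$. The hypothesis on $T$ gives $\Phi\le\gamma^2\pi T$ and $\sqrt{kT}\le\gamma\pi T$. Hence
\[
\sum_i\Ex(q-N_i)_+\le k(g+1+2\sqrt\tau)\le2\Phi+2\sqrt{kT}\le\pi T/2,
\]
so $\Ex F\le-\pi T/2$. Adding one agent to any collection of agents changes $F$ by $0$ or $-1$. Thus changing one agent's type changes $F$ by at most $1$, and McDiarmid's inequality gives
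\[
\Ex F_+\le\int_0^\infty e^{-2(x+\pi T/2)^2/T}\,dx\le\frac{e^{-\pi^2T/2}}{2\pi}\le\frac1{\pi^3T}\le\gamma^2\Phi .
\]
Since $\Ex N_b''=\pi s\le2\gamma^2\Phi$, taking expectations in \eqref{eq:lb} proves the claim.
\end{proof}

The next lemma handles short horizons and large values of $p$.

\begin{lemma}\label{lem:small}
Let $T\ge2$ and $\Lambda=1+\ln\lambda$. For a suitable $q$, every policy on $\mathcal I(1,1/3)$ has $\Ex[\Delta_e+\lambda\Delta_p]=\Omega(\min\{T,\Lambda\})$.
\end{lemma}

\begin{proof}
First take $q=1$, and suppose the first agent has type $b$. Accepting causes a violation if all later agents have type $a_1$. Rejecting wastes the unit if all have type $o$. So the expected loss is at least $3^{-T}$, which suffices for bounded $T$.

For large $T$, take $q=\lfloor T/2\rfloor$ and $s=\min\{\lceil\Lambda/2\rceil,\lfloor T/10\rfloor\}$. By Chebyshev's inequality, with probability at least $1/2$ the first $T-s$ rounds contain at least $q$ eligible agents and at most $q-s$ agents of type $a_1$. Condition on such a history. The hindsight optimum is then $q$. Let $\rho$ be the number of units left.

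If $\rho\ge5s/6$, the expected efficiency loss is at least $\rho-2s/3\ge s/6$. Otherwise, more than $q-s$ units are gone, so some agent of type $b$ was accepted. With probability $3^{-s}\ge1/(3e\lambda)$, all remaining agents have type $a_1$, and then $\Delta_p\ge s/6$. Overall, the expected loss is at least $s/(36e)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}(b)]
If $p>\gamma/4$, then $n<4/\gamma$ and $D/p\le16\Lambda/\gamma^2$. In this case, and also if $T<48/\gamma^4$, we have $\mathcal L=O(\min\{T,\Lambda\})$, and \cref{lem:small} applies.

Otherwise, put $k_0=\min\{m,\lfloor n/3\rfloor\}$ and $\ell_0=3+\frac19\ln\lambda$, so that $k_0\ell_0\ge D/45$. Choose
\[
M=\min\{k_0\ell_0,\ \gamma^4T/16\},\quad\ell=\min\{\ell_0,M\},\quad k=\lfloor M/\ell\rfloor,\quad\pi=\max\bigl\{p,\ \gamma^{-1}\sqrt{M/T}\bigr\}.
\]
Then $M\ge3$, $1\le k\le k_0$ and $M/2\le k\ell\le M$, and the hypotheses of \cref{prop:lower} hold. The instance $\mathcal I(k,\pi)$ has $k\le m$ categories and $k+2\le n$ types. Every type has probability at least $p$, because $1/(3k)\ge1/n\ge p$. Every policy has expected loss at least
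\[
\frac{\gamma^2M}{2\pi}=\frac{\gamma^2}2\min\bigl\{M/p,\ \gamma\sqrt{MT}\bigr\}.
\]
This is $\Omega(\mathcal L)$, since $M=\Omega(\min\{D,T\})$.
\end{proof}

We can now read off the efficiency cost of making violations rare.

\begin{corollary}\label{cor:tradeoff}
In the setting of \cref{thm:main}(b), let $d=\min\{n,m\}$, let $\lambda$ exceed a sufficiently large absolute constant, and let $T\ge D/p^2$. Subject to $\Ex\Delta_p\le d/(\lambda p)$, the optimal worst-case value of $\Ex\Delta_e$ is within absolute constant factors of $(d/p)\ln\lambda$.
\end{corollary}

\begin{proof}
For the upper bound, apply \cref{prop:types} or \cref{prop:cats} with $\eps=p/8$ and $\beta=\ln(8\lambda)/\eps$. For the lower bound, $\mathcal L=D/p$, so \cref{thm:main}(b) gives $\Ex\Delta_e\ge(c_0(1+\ln\lambda)-1)\,d/p$.
\end{proof}

\section{Conclusion}

We determined the minimax loss of online priority-respecting allocation, up to absolute constants, as a function of the number of types, the number of categories, the smallest arrival probability, the horizon, and the price $\lambda\ge1$ of a violation. We made no attempt to optimize the constants, and those in the two bounds are far apart. Both of our policies use the arrival distribution. It would be interesting to find the optimal loss when this distribution must be learned, since one mistaken allocation early on can cause violations throughout the horizon.

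\appendix
\section{The Offline Characterization for Fractional Allocations}\label{sec:offline}

In the offline problem, the types are replaced by a set $\A$ of agents with unit demand, and an allocation is a flow $x$ for $(\mathbf 1,q)$. It \emph{respects priorities} if $x_{a,c}>0$ and $a'\succ_ca$ imply $|x_{a'}|=1$. By \citep[Proposition 1]{bek}, the \emph{valid} allocations of that paper are exactly the priority-respecting allocations of maximum size.

Call weights $w$ on the eligible pairs \emph{monotone} if $a'\succ_ca$ implies $w_{a',c}>w_{a,c}$. Let $F(w)$ be the set of allocations that maximize $w\cdot x$ among those of maximum size. The \emph{priority graph} of $x$ has an arc $a\to a'$ whenever $x_{a,c}>0$ and $a'\succ_ca$ for some $c$.

For strict priorities, the sets $F(w)$ are the solution sets of the perturbed linear programs of \citep{bek}, and acyclicity of the priority graph is their category stability. Their Theorems 1 and 2 give part (a) below for integral $x$, with weights of exponential range. When there are ties, our weights may separate tied agents, while theirs may not.

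\begin{theorem}\label{thm:offline}
\begin{enumerate}[label=(\alph*),nosep]
\item A fractional allocation $x$ lies in $F(w)$ for some monotone $w$ if and only if it is valid and its priority graph is acyclic. The weights can be chosen to be integers of absolute value at most $(|\A|+1)^2$.
\item The set of valid fractional allocations is connected.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $x$ violates a priority, moving a little mass to the higher-priority agent preserves $|x|$ and increases $w\cdot x$. So does moving a little mass along every arc of a cycle in the priority graph. This proves the forward direction.

Conversely, let $h(a)$ be the number of arcs on a longest path ending at $a$. If $h(a)>0$, then $|x_a|=1$, because $x$ respects priorities. Let $\mathrm{rk}_c(a)\in\{1,\dots,|\A|\}$ be the priority tier of $a$ in $c$, counted from the top. With $\max\emptyset=0$, define
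\[
g_c(a)=\max\{h(b)+1: a\succ_cb,\ x_{b,c}>0\},\qquad
w_{a,c}=\begin{cases}h(a)&\text{if }x_{a,c}>0,\\ g_c(a)-\frac{\mathrm{rk}_c(a)}{|\A|+1}&\text{otherwise.}\end{cases}
\]
Note that $g_c(a)\le h(a)$. Suppose $a'\succ_ca$. If $x_{a,c}>0$, then $w_{a',c}>g_c(a')-1\ge h(a)=w_{a,c}$. If $x_{a,c}=0$, then $w_{a',c}>w_{a,c}$ because $g_c(a')\ge g_c(a)$ and $\mathrm{rk}_c(a')<\mathrm{rk}_c(a)$. So $w$ is monotone. Every allocation $x'$ has $w\cdot x'\le\sum_ah(a)=w\cdot x$, so $x\in F(w)$. Multiplying $w$ by $|\A|+1$ gives the claimed integers.

(b) Given a valid $x$, consider the allocations that have the same row sums as $x$ and use a pair $(a,c)$ only if $|x_{a'}|=1$ for all $a'\succ_ca$. They form a polytope of valid allocations that contains $x$. Moving mass around a cycle of the priority graph stays in this polytope. Hence a point maximizing any fixed monotone weight over it has an acyclic priority graph. By (a), a segment of valid allocations joins $x$ to some $F(w)$.

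Each $F(w)$ is a nonempty convex set of valid allocations, so it lies in one component of the valid set. Since a polytope has finitely many vertices, $F(w')\subseteq F(w)$ for all $w'$ close enough to $w$. The component containing $F(w)$ is therefore locally constant in $w$. The monotone weights form a convex set, so this component is the same for all of them.
\end{proof}

\end{document}
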